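# Sharp Rates for Robust Signal Detection with Arbitrary Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the detection of a Gaussian mean from $N$ samples when an adaptive adversary may replace a fraction $\epsilon<1/2$ of them. Under quadratically convex orthosymmetric (QCO) constraints, and even without constraints, the minimax separation radius has been known only up to logarithmic factors. We determine it up to universal constants, for every $\epsilon<1/2$ and every error level $\alpha\le 1/8$. The rate follows from an equivalence that holds for every star-shaped constraint and every norm: the contaminated problem has the same critical radius, up to constants, as the uncontaminated problem with $n=(1-2\epsilon)N$ samples and error level $\alpha(1-4\epsilon^2)^n$. The main tool clips a Lipschitz statistic one sample at a time and bounds the lost signal by a Kullback–Leibler divergence. We also give a polynomial-time test that is optimal up to an additive term $\sigma^2\epsilon^2\ln(1/\epsilon)$ in the squared radius. Finally, we obtain sharp rates for $\ell_p$ separation and for sparse signals.

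## 1 Introduction

### Contamination and Logarithmic Factors

Deleting the largest $\epsilon N$ of $N$ standard normal observations moves their average by about $\epsilon\sqrt{\ln(1/\epsilon)}$. It moves their median by only about $\epsilon$. Existing robust tests for a high-dimensional mean average over a subset of the data, and so they pay this logarithm. Multivariate medians do not directly help, because detection is possible for signals far smaller than the error of any estimator. This paper constructs a substitute for the median that works for every detection problem in the Gaussian location model.

### 1.1 Problem Formulation and Our Contributions

Let $\tilde X_1,\dots,\tilde X_N$ be i.i.d. $\mathcal N(\mu,\sigma^2\mathbf I_d)$, with $\sigma$ known. In the *strong contamination model*, a possibly randomized adversary knows $\mu$ and the test, inspects the samples, and replaces at most $m=\epsilon N$ of them. We observe the result $\mathbf X$. Rounding down does not change the problem, so $m$ is an integer with $0\le m<N/2$.

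Fix $\alpha\in(0,1/8]$. A set $\Theta\subset\mathbb R^d$ is *detectable* if some test of $H_0:\mu=0$ against $H_1:\mu\in\Theta$ has both error probabilities at most $\alpha$, uniformly over $\mu$ and over adversaries. The empty set is detectable. For a constraint $K$ and a norm, put
$$\Theta_\rho=\{\mu\in K:\|\mu\|\ge\rho\},\qquad \rho_{\rm critical}(N,\epsilon,\alpha)=\inf\{\rho>0:\Theta_\rho\text{ is detectable}\}.$$

Li and Neykov [17] studied QCO sets with the Euclidean norm and small $\epsilon$. They proved a lower bound on $\rho^2$ of order
$$\sigma^2\max\Big\{\frac{\sqrt{k_1^\star}}N,\ \epsilon\sqrt{\frac{k_2^\star}N},\ \epsilon^2\Big\},\tag{1}$$
where $k_1^\star,k_2^\star$ are determined by the Kolmogorov widths $D_k(K)$. Their upper bound loses $\sqrt{\ln(1/\epsilon)}$ in the second term and $\ln(1/\epsilon)$ in the third. Their polynomial-time test loses powers of $\ln(N/\alpha)$.

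Our results depend on $(N,\epsilon,\alpha)$ through two numbers:
$$n=(1-2\epsilon)N,\qquad \Gamma=\ln\frac1\alpha+n\ln\frac1{1-4\epsilon^2}.\tag{2}$$

1. **An equivalence for general constraints** (Theorem 3.7). For every $K$ that is star-shaped about the origin and every norm,
$$\rho_{\rm critical}(N,\epsilon,\alpha)\asymp\rho_{\rm critical}(n,0,e^{-\Gamma}).$$
A version in terms of sample size holds for every set $\Theta$.

2. **The exact QCO rate** (Theorem 3.8). With universal constants,
$$\rho_{\rm critical}^2\asymp\min\Big\{D_0^2(K),\ \min_{1\le k\le d}\Big[D_k^2(K)+\sigma^2\,\frac{\sqrt{k\Gamma}+\Gamma}{n}\Big]\Big\}.\tag{3}$$
Thus (1) is attained with no logarithmic loss. The formula also gives the sharp dependence on $\alpha$ and the behaviour as $\epsilon\uparrow1/2$.

3. **A sharper polynomial-time test** (Theorem 3.6). For small $\epsilon$, and given the optimal projection, its only loss against (3) is an additive $\sigma^2\epsilon^2\ln(1/\epsilon)$.

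### 1.2 Related Literature

The closest work is [17]. Its sequel [18] approximates the optimal projection in polynomial time, at the price of further logarithms. For $K=\mathbb R^d$, Narayanan [20] and Canonne, Hopkins, Li, Liu and Narayanan [4] found the sample complexity up to polylogarithmic factors. To our knowledge, (3) is new even in that case. George and Canonne [9] proved lower bounds for robust sparse testing at constant contamination. Peng and Neykov [21] determined the robust *estimation* rate for all $\epsilon<1/2$, and the effective sample size $n$ appears there.

For uncontaminated detection we refer to [3, 13], whose priors and statistics we use in our examples. Kim [15] gives sharp high-confidence rates for $\mathbb R^d$ and for Sobolev ellipsoids.

Our upper bound draws on two older ideas. Clipping a test statistic goes back to Huber [12]. Repairing a function one coordinate at a time, without spoiling the other coordinates, is a device from property testing, used for the Lipschitz property by Jha and Raskhodnikova [14]. We bound the cost of such a repair by a divergence, and we iterate that bound.

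### 1.3 Organization

Section 2 fixes notation. Section 3 states the lower bounds, the upper bounds and their combination. Section 4 treats other norms and sparse signals, and Section 5 is a discussion. Appendix A describes the tests, Appendix B lists the standard tools, and Appendix C contains the proofs.

## 2 Preliminary

### 2.1 Notations and Definitions

We rescale to $\sigma=1$, restoring $\sigma$ only in explicit rates. We write $L=\ln(1/\alpha)\ge2$. The standard Gaussian law on $\mathbb R^d$ is $\gamma$, and $Z\sim\gamma$. The Hamming distance $d_H$ counts the samples in which two datasets differ. Lipschitz constants are Euclidean unless stated otherwise. In the appendices, $\|\cdot\|$ is the Euclidean or operator norm. The symbols $\lesssim$ and $\asymp$ hide universal constants.

For $\epsilon\le1/4$ we have $n\asymp N$, $\Gamma\asymp L+\epsilon^2N$ and $\Gamma\ge2\epsilon^2N$.

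**Definition 2.1 (Constraints).** A set $K$ is *star-shaped about the origin* if $aK\subset K$ for $a\in[0,1]$. It is *$p$-convex orthosymmetric* if it is convex, invariant under sign changes of the coordinates, and $K^p=\{(|\theta_1|^p,\dots,|\theta_d|^p):\theta\in K\}$ is convex. QCO sets are the case $p=2$.

**Definition 2.2 (Widths).** $D_k(K)=\inf_P\sup_{\theta\in K}\|\theta-P\theta\|_2$, where $P$ ranges over orthogonal projections of rank $k$. The width $\tilde D_{p,k}(K)$ is defined likewise, with the $\ell_p$ norm and coordinate projections.

A *prior* is a finitely supported probability measure $\pi$. Let $\mathbb P_\pi^N$ be the law of $N$ clean samples when $\mu\sim\pi$.

**Definition 2.3 (Information and gap).** For real $t\ge0$, let $Q_t^\pi=\sum_\mu\pi(\mu)\,\mathcal N(\sqrt t\mu,\mathbf I_d)$ and
$$I_t(\pi)={\rm KL}(Q_t^\pi\|\gamma),\qquad I_t(\Theta)=\inf_{\pi\text{ on }\Theta}I_t(\pi),$$
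with $I_t(\emptyset)=\infty$. The *gap* of a Lipschitz function $f$ is
$$G_t(f,\mu)=\mathbb Ef(\sqrt t\mu+Z)-\mathbb Ef(Z).$$

For integer $t$, sufficiency gives $I_t(\pi)={\rm KL}(\mathbb P_\pi^t\|\gamma^{\otimes t})$. None of these quantities involves the adversary.

## 3 Main Results

### 3.1 Lower Bounds

The lower bounds rest on a coupling principle familiar from private and robust testing [2, 17, 20].

**Lemma 3.1 (Coupling lemma).** Let $\pi$ be a prior on $\Theta$. Suppose that $\gamma^{\otimes N}$ and $\mathbb P_\pi^N$ have a coupling under which $d_H\le2m$ with probability greater than $2\alpha$. Then $\Theta$ is not detectable.

Three couplings give three bounds. The first captures the error level, the second moderate contamination, and the third contamination near $1/2$.

**Theorem 3.2 (Three lower bounds).** The set $\Theta$ is not detectable if some prior $\pi$ on it satisfies one of the following:

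1. $I_n(\pi)<L/3$;
2. $I_N(\pi)\le2\epsilon^2N$;
3. $N/n\ge e^{24}$ and $I_{4n}(\pi)\le\frac n6\ln(N/n)$.

The second bound is the sequential coupling argument of [17], stated for a general prior.

### 3.2 Upper Bounds

#### 3.2.1 Theoretical Algorithm

We first turn information into a Lipschitz statistic for clean data.

**Lemma 3.3 (A separating statistic).** Let $\Theta\ne\emptyset$ and $0<s<t$. There is a 1-Lipschitz function $f$ such that
$$G_t(f,\mu)\ge\sqrt{\frac{t-s}{2s}\,I_s(\Theta)}-\frac32\qquad\text{for all }\mu\in\Theta.$$

A single sample can have unbounded influence on this statistic. The next lemma, which is the key step, bounds that influence.

**Lemma 3.4 (Clipping lemma).** Let $f$ be 1-Lipschitz, $0<t\le N$ and $M\ge4$. There is a $\sqrt N$-Lipschitz function $F:(\mathbb R^d)^N\to\mathbb R$ with the following properties.

1. Replacing one sample changes $F$ by at most $2M$.
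2. For every prior $\pi$, every $s>t$ and every $0<\lambda\le M/8$,
$$\sum_\mu\pi(\mu)\Big[\sqrt N\,G_t(f,\mu)-(\mathbb E_\mu F-\mathbb E_0F)\Big]\le\frac t{s-t}\cdot\frac{I_s(\pi)}\lambda+\frac{N\lambda}M,\tag{4}$$
where the expectations are over clean samples.

Inequality (4) splits the alternatives in two. Those for which $F$ keeps half of the gap are detected robustly by $F$. On the rest, every prior has very large information, so Lemma 3.3 supplies a new statistic with four times the gap. We repeat until the gap is large enough to pay for a union bound over subsets of the sample.

**Theorem 3.5 (Theoretical upper bound).** Every $\Theta\subset\mathbb R^d$ with $I_{n/4}(\Theta)\ge2^{51}\Gamma$ is detectable.

#### 3.2.2 Polynomial-Time Algorithm

We do not know how to compute the function $F$ of Lemma 3.4 efficiently. For Euclidean separation we replace it by explicit statistics of bounded influence. As in [17], the projection is taken as given.

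**Theorem 3.6 (Polynomial upper bound).** There are universal constants $c,C>0$ with the following property. Let $\epsilon\le c$ and $L\le cN$, and let $P$ be an orthogonal projection of rank $k\ge1$. A randomized polynomial-time test has both errors at most $\alpha$ against all $\mu$ with
$$\|P\mu\|_2^2\ge C\sigma^2\Big(\frac{\sqrt{k\Gamma}+\Gamma}N+\epsilon^2\ln\frac1\epsilon\Big).\tag{5}$$

If $P$ attains $D_k(K)$, then $\|P\mu\|_2^2\ge\|\mu\|_2^2-D_k^2(K)$ on $K$. The test therefore attains (3) up to the additive term $\sigma^2\epsilon^2\ln(1/\epsilon)$. It is rate-optimal whenever the minimizing $k$ satisfies $k\gtrsim N\epsilon^2\ln^2(1/\epsilon)$.

### 3.3 Main Results

Combining the bounds gives the main theorem.

**Theorem 3.7 (Main theorem).** Let $C_0=2^{53}$, and let $n,\Gamma$ be as in (2).

(a) A set $\Theta\subset\mathbb R^d$ is detectable if $I_{n/C_0}(\Theta)\ge\Gamma$. It is not detectable if $I_{C_0n}(\Theta)\le\Gamma$.

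(b) Let $K$ be star-shaped about the origin and fix any norm. With $r^\star=\inf\{\rho>0:I_n(\Theta_\rho)\ge\Gamma\}$,
$$\rho_{\rm critical}(N,\epsilon,\alpha)\asymp r^\star\asymp\rho_{\rm critical}\big(n,\,0,\,\alpha(1-4\epsilon^2)^n\big).$$

For QCO sets, $r^\star$ can be computed.

**Theorem 3.8 (Exact QCO rate).** For every QCO set $K$, with the Euclidean norm, (3) holds for all $N$, $d$, $\sigma$, $\epsilon<1/2$ and $\alpha\le1/8$.

To compare with [17], let $k_1^\star$ be the largest $j\le d$ with $D_{j-1}^2(K)>\sigma^2\sqrt j/N$. Let $k_2^\star$ be the largest $j\le d$ with $D_{j-1}^2(K)>\sigma^2\epsilon\sqrt{j/N}$. Here $D_{-1}=\infty$.

**Corollary 3.9 (Matching bounds).** Fix $\alpha$, and let $\epsilon\le1/4$ and $k_1^\star\ge1$. Up to constants depending only on $\alpha$, $\rho_{\rm critical}^2$ is the minimum of $D_0^2(K)$ and (1).

The cap $D_0(K)$ appears because $\Theta_\rho$ is empty beyond it. For $K=\mathbb R^d$ and fixed $\alpha$, the phases are
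$$\frac{\rho_{\rm critical}^2}{\sigma^2}\asymp\begin{cases}\sqrt d/N,&\epsilon\le\min\{N^{-1/2},1/4\},\\[2pt] \epsilon\sqrt{d/N}+\epsilon^2,&N^{-1/2}\le\epsilon\le1/4,\\[2pt] \sqrt{\dfrac{d\ln(e/\delta)}{\delta N}}+\ln(e/\delta),&\delta=1-2\epsilon\le1/2.\end{cases}$$

## 4 Extension to $\ell_p$ Norm Separation and Sparse Signals

By Theorem 3.7, a new robust rate requires only a calculation for clean data. We give three examples, each valid for all $\epsilon<1/2$.

**Theorem 4.1.**

(a) Let $1\le p<2$, let $K$ be $p$-convex orthosymmetric, and use the $\ell_p$ norm. Then
$$\rho_{\rm critical}\asymp\min\Big\{\tilde D_{p,0}(K),\ \min_{1\le k\le d}\Big[\tilde D_{p,k}(K)+\sigma k^{\frac1p-\frac12}\sqrt{\frac{\sqrt{k\Gamma}+\Gamma}n}\Big]\Big\}.$$

(b) Let $2<p<\infty$ and $K=\mathbb R^d$, and use the $\ell_p$ norm. With constants depending only on $p$,
$$\rho_{\rm critical}\asymp\frac\sigma{\sqrt n}\big((d\Gamma)^{1/(2p)}+\sqrt\Gamma\big).$$

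(c) Let $K$ be the set of vectors with at most $s$ nonzero entries, $1\le s\le d$, and use the $\ell_2$ norm. Then
$$\rho_{\rm critical}^2\asymp\frac{\sigma^2}n\Big(s\ln\Big(1+\frac{\sqrt{d\Gamma}}s\Big)+\Gamma\Big).$$

Part (a) removes the polylogarithmic gap in the $\ell_p$ results of [17]. Part (b) settles the unconstrained case of the problem for $p>2$ raised there.

## 5 Discussion

### 5.1 Testing-Estimation Relationship

For $K=\mathbb R^d$, the robust estimation risk is of order $\sigma^2\big(d/n+\epsilon^2\ln\frac e{1-2\epsilon}\big)$ [21]. For fixed $\alpha$ this equals $\sigma^2(d+\Gamma)/n$ up to constants. Comparing with (3), the testing and estimation rates agree exactly when $d\lesssim\Gamma$.

### 5.2 Open Problems and Future Work

A convex set is star-shaped about each of its points. After a translation, Theorem 3.7 therefore also covers local testing at any point of any convex set. It reduces these robust problems to their clean versions, but it does not give a geometric formula for $r^\star$ in general.

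We have not removed the term $\epsilon^2\ln(1/\epsilon)$ from (5). The statistical query lower bounds of [6] suggest that efficient tests cannot always avoid it, but we do not prove this. We have made no attempt to optimize the constants.

## References

[1] J. Acharya, A. Jain, G. Kamath, A. T. Suresh, H. Zhang. Robust estimation for random graphs. COLT, 2022.

[2] J. Acharya, Z. Sun, H. Zhang. Differentially private testing of identity and closeness of discrete distributions. NeurIPS, 2018.

[3] Y. Baraud. Non-asymptotic minimax rates of testing in signal detection. *Bernoulli*, 2002.

[4] C. Canonne, S. Hopkins, J. Li, A. Liu, S. Narayanan. The full landscape of robust mean testing. FOCS, 2023.

[5] I. Diakonikolas, D. Kane. *Algorithmic High-Dimensional Robust Statistics*. Cambridge, 2023.

[6] I. Diakonikolas, D. Kane, A. Stewart. Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. FOCS, 2017.

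[7] S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities*. Oxford, 2013.

[8] K. Fan. Minimax theorems. *Proc. Natl. Acad. Sci. USA*, 1953.

[9] A. J. George, C. Canonne. Robust testing in high-dimensional sparse models. arXiv:2205.07488.

[10] D. Guo, S. Shamai, S. Verdú. Mutual information and minimum mean-square error in Gaussian channels. *IEEE Trans. Inform. Theory*, 2005.

[11] P. Harsha, R. Jain, D. McAllester, J. Radhakrishnan. The communication complexity of correlation. *IEEE Trans. Inform. Theory*, 2010.

[12] P. Huber. A robust version of the probability ratio test. *Ann. Math. Statist.*, 1965.

[13] Yu. Ingster, I. Suslina. *Nonparametric Goodness-of-Fit Testing Under Gaussian Models*. Springer, 2003.

[14] M. Jha, S. Raskhodnikova. Testing and reconstruction of Lipschitz functions with applications to data privacy. *SIAM J. Comput.*, 2013.

[15] I. Kim. High-confidence minimax testing with prescribed errors. arXiv:2606.31593.

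[16] M. Ledoux, M. Talagrand. *Probability in Banach Spaces*. Springer, 1991.

[17] Y. Li, M. Neykov. Robust signal detection with quadratically convex orthosymmetric constraints. arXiv:2308.13036.

[18] Y. Li, M. Neykov. Efficient robust constrained signal detection via Kolmogorov width approximations. arXiv:2605.11238.

[19] K. Marton. A simple proof of the blowing-up lemma. *IEEE Trans. Inform. Theory*, 1986.

[20] S. Narayanan. Private high-dimensional hypothesis testing. COLT, 2022.

[21] T. Peng, M. Neykov. Minimax rates for robust Gaussian mean estimation near the breakdown point under constraints. arXiv:2610.36283.

[22] M. Talagrand. Transportation cost for Gaussian and other product measures. *Geom. Funct. Anal.*, 1996.

[23] A. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.

[24] M. Wainwright. *High-Dimensional Statistics*. Cambridge, 2019.

## Appendix A. Theoretical and Polynomial-Time Algorithms

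### A.1 Theoretical Algorithm

Set
$$w_j=2^{24}4^j\sqrt\Gamma,\qquad M_j=2^{20}4^j,\qquad t_j=(1-2^{-j-1})n.$$
Let $J$ be the least $j\ge0$ with $w_j^2\ge16\ln\binom Nn$. Start from $\Theta_0=\Theta$ and do the following for $j=0,\dots,J$, stopping early if $\Theta_j$ is empty.

1. Choose a 1-Lipschitz $f_j$ with $G_{t_j}(f_j,\mu)\ge w_j$ for all $\mu\in\Theta_j$. Its existence is proved in C.4.

2. If $j<J$, let $F_j$ be given by Lemma 3.4 for $(f_j,t_j,M_j)$. *Test $j$* rejects if $F_j(\mathbf X)>\mathbb E_0F_j+w_j\sqrt N/4$. Put
$$\Theta_{j+1}=\{\mu\in\Theta_j:\mathbb E_\mu F_j-\mathbb E_0F_j<w_j\sqrt N/2\}.$$

3. If $j=J$, let $\bar f(y)=\mathbb Ef_J\big(\sqrt{t_J/n}\,y+\sqrt{1-t_J/n}\,Z\big)$. Call a set $T$ of $n$ indices *large* if
$$\bar f\Big(n^{-1/2}\sum_{i\in T}X_i\Big)>\mathbb E\bar f(Z)+w_J/2.$$
*Test $J$* rejects if every set of $N-m$ indices contains a large set.

Reject $H_0$ if any of these tests rejects. Step 3 is a version of the subset tests of [4, 17].

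### A.2 Polynomial-Time Algorithm

Let $Y$ be the $N\times k$ matrix whose rows $Y_i$ are the vectors $PX_i$, written in an orthonormal basis. We define below a statistic $T(Y)$, whose computation may *fail*, and a scale $\Xi$. Draw a fresh $N\times k$ standard Gaussian matrix $Z^\circ$. Reject if either computation fails, or if
$$T(Y)-T(Z^\circ)>C_\star\Xi.$$
The constants $c_1,\dots,c_4,C_\star$ are large and universal, and are chosen in that order.

**The case $k\ge N$.** Let $A$ be symmetric with $\|A\|\le1/4$. The map $u\mapsto\cos(Au)$, with the cosine taken entrywise, is a contraction. Call its fixed point $w(A)$, and define
$$\varphi_A(u)=\sum_i\sin\big((Au)_i\big)-\tfrac12u^\top Au,\qquad\Phi(A)=\varphi_A(w(A)).$$
Set $\lambda=c_1\sqrt{Nk}$, $\Xi=m+\sqrt{NL}$, $A=(YY^\top-k\mathbf I)/\lambda$ and $S=[N]$. Write $A_S$ for the principal submatrix on $S$.

1. While $\|A_S\|>1/50$, take a unit eigenvector $u$ of $A_S$ whose eigenvalue has the largest modulus. Delete one index from $S$, choosing $i$ with probability $u_i^2$. Fail if more than $c_2(m+L)$ indices are deleted. This type of filter is used in [1].

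2. Return $T=\Phi(A_S)$, computed to accuracy $1$ by iterating the contraction.

**The case $k<N$.** With the convention $0\ln\infty=0$, set
$$\Lambda=\sqrt{N(k+L)}+m\ln\frac{eN}m,\quad\lambda=c_4\Lambda,\quad r=\frac{32}\lambda\big(\sqrt{N(k+L)}+\sqrt{\lambda m}\big),\quad\Xi=m+r\sqrt{NL}.$$

1. Over $\omega\in[0,1]^N$ with $\sum_i\omega_i\ge N-m$, minimize to accuracy $\Lambda$ the convex function
$$\chi(\omega)=\max\Big\{\Big\|\sum_i\omega_iY_iY_i^\top\Big\|-N,\ \Big\|\sum_i\omega_iY_i\Big\|\Big\}.$$
Fail if $\chi(\omega)>c_3\Lambda$. Such reweighting is standard [5].

2. Run $O(\ln N)$ steps of projected gradient ascent, from $0$ and with step size $2/(3\lambda)$, on
$$\sum_i\omega_i\sin\langle v,Y_i\rangle-\tfrac\lambda2\|v\|^2,\qquad\|v\|\le r.$$
Return the final value as $T$.

Both procedures use polynomially many arithmetic operations and eigendecompositions, and at most one semidefinite program.

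## Appendix B. Some Basic Probabilistic Concepts and Useful Lemmas

**(B1) Gaussian concentration** [7]. If $g$ is $a$-Lipschitz, then $\mathbb Ee^{\lambda(g(Z)-\mathbb Eg(Z))}\le e^{\lambda^2a^2/2}$. Each tail at distance $x$ has probability at most $e^{-x^2/(2a^2)}$.

**(B2) Divergences** [7, 23]. For probability measures $P,Q$,
$$\mathbb E_Qg\le{\rm KL}(Q\|P)+\ln\mathbb E_Pe^g,\qquad{\rm KL}\le\ln(1+\chi^2),\qquad1-{\rm TV}\ge\tfrac12e^{-{\rm KL}}.$$

**(B3) Transport** [19, 22]. If $P$ is a product of $N$ measures, some coupling of $Q$ and $P$ has $\mathbb Ed_H\le\sqrt{N\,{\rm KL}(Q\|P)/2}$. If $P=\mathcal N(a,\mathbf I)$, the Wasserstein distance satisfies $W_2^2(Q,P)\le2\,{\rm KL}(Q\|P)$.

**(B4) Convexity of the information.** By the I-MMSE formula [10], $\frac d{dt}I_t(\pi)=\frac12\big(\mathbb E_\pi\|\mu\|^2-{\rm mmse}(t)\big)$, which is nondecreasing in $t$. So $t\mapsto I_t(\pi)$ is convex and vanishes at $0$. In particular $I_s(\pi)\le(s/t)I_t(\pi)$ for $s\le t$.

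**(B5) Gaussian matrices** [24]. For $a\ge b$, all singular values of an $a\times b$ standard Gaussian matrix lie within $\sqrt b+x$ of $\sqrt a$, with probability at least $1-2e^{-x^2/2}$.

**(B6) Martingales** [24, Section 2.2]. A function of $N$ independent variables with bounded differences $a$ is within $a\sqrt{Nx/2}$ of its mean, with probability at least $1-2e^{-x}$. Suppose that martingale differences satisfy $|D_i|\le1+\zeta_i^2$, where $\zeta_i$ is standard normal and independent of the past. Then $\sum_{i\le N}D_i\lesssim\sqrt{Nx}+x$ with probability at least $1-e^{-x}$.

**(B7) Contraction** [16, Theorem 4.12 and its proof]. Let $\psi_i$ be 1-Lipschitz with $\psi_i(0)=0$, let $\eta_i$ be independent random signs, and let $z$ range over a bounded subset of $\mathbb R^N$. Then $\mathbb E\sup_z\sum\eta_i\psi_i(z_i)\le\mathbb E\sup_z\sum\eta_iz_i$. The $L^2$ norm of $\sup_z|\sum\eta_i\psi_i(z_i)|$ is at most twice that of $\sup_z|\sum\eta_iz_i|$.

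**(B8) Minimax** [8]. Let $\mathcal F$ be compact and convex, and let $\Pi$ be convex. If $h(f,\pi)$ is affine in each argument and continuous in $f$, then $\max_f\inf_\pi h=\inf_\pi\max_fh$.

## Appendix C. Deferred Proofs of the Lemmas and Main Theorems

### C.1 Proofs of Lemma 3.1 and Theorem 3.2

*Proof of Lemma 3.1.* Let $(V,U)$ be the coupling and let $E=\{d_H(V,U)\le2m\}$. On $E$, form $W$ from $V$ by copying $U$ in the first $\min\{m,d_H(V,U)\}$ positions where they differ. Then $W$ is within distance $m$ of both.

Under either hypothesis, the adversary draws the other member of the pair from its conditional law and outputs $W$ if $E$ occurs. For any test $\phi$, the type-I error plus the $\pi$-average type-II error is then at least
$$\mathbb P(E,\phi(W)=1)+\mathbb P(E,\phi(W)=0)=\mathbb P(E)>2\alpha.\qquad∎$$

*Proof of Theorem 3.2.* Note that $d_H\le2m$ means agreement in at least $n$ positions.

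(1) Couple the first $n$ samples maximally, and extend each side by its conditional law. By (B2), these samples agree with probability at least $\frac12e^{-I_n(\pi)}>\frac12\alpha^{1/3}\ge2\alpha$.

(2) By (B3), some coupling has $\mathbb Ed_H\le m$. Markov's inequality gives $\mathbb P(d_H\le2m)>1/2$.

(3) Let $B=\lfloor N/(4n)\rfloor$, so that $\ln B\ge\frac12\ln(N/n)\ge12$. We generate $(U_1,\dots,U_{4n})\sim\mathbb P_\pi^{4n}$ sequentially by rejection sampling, in the spirit of [11].

Let $q_i=h\gamma$ be the required law of $U_i$ given $U_1,\dots,U_{i-1}$. Draw a fresh block of $B$ independent samples from $\gamma$. Accept each sample $x$ independently with probability $\min\{h(x),B\}/B$. Put $a=\int\min\{h,B\}\,d\gamma\le1$. The first accepted sample has sub-probability density
$$\sum_{l=1}^B(1-a/B)^{l-1}\,\frac{\min\{h,B\}}B\le h.$$
Let $U_i$ be that sample if there is one, and call this a success. Otherwise draw $U_i$ from the normalized remainder of $h$. Then $U_i$ has law $q_i$ given the whole past.

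The conditional probability of success is at least $1-e^{-a}\ge0.6a$. Since $\mathbb E_{q_i}(\ln h)_-\le1$, Markov's inequality gives
$$a\ge q_i(h\le B)\ge1-\frac{{\rm KL}(q_i\|\gamma)+1}{\ln B}.$$
By the chain rule, the number $S$ of successes satisfies
$$\mathbb ES\ge0.6\Big(4n-\frac{I_{4n}(\pi)+4n}{\ln B}\Big)\ge0.6\Big(4n-\frac{2n}3\Big)=2n.$$
As $S\le4n$, it follows that $\mathbb P(S\ge n)\ge1/3>2\alpha$.

Extend the blocks to $V\sim\gamma^{\otimes N}$, and extend the $U_i$ to $U\sim\mathbb P_\pi^N$. Permute $U$ so that each successful sample occupies its position in $V$. Then apply one independent uniform permutation to both datasets. The composite permutation applied to $U$ is uniform and independent of $U$. By exchangeability both marginals are preserved, and the datasets agree in at least $S$ positions. ∎

### C.2 Proof of Lemma 3.3

The 1-Lipschitz functions vanishing at $0$ form a convex set that is compact under locally uniform convergence. On this set $f\mapsto G_t(f,\mu)$ is continuous, by dominated convergence. Hence (B8) and Kantorovich duality give
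$$\max_f\inf_{\mu\in\Theta}G_t(f,\mu)=\inf_\pi W_1(Q_t^\pi,\gamma).$$

Fix $\pi$ and let $w=W_1(Q_t^\pi,\gamma)$. Realize $\mu\sim\pi$, $Y\mid\mu\sim\mathcal N(\sqrt t\mu,\mathbf I)$ and $Z\sim\gamma$ on one space, with $\mathbb E\|Y-Z\|=w$. The event $E=\{\|Y-Z\|\le2w\}$ has probability at least $1/2$. So the law conditioned on $E$ has divergence at most $\ln2$ from the original law.

Let $\pi'$ be the law of $\mu$ given $E$. It is a prior on $\Theta$. Data processing and the chain rule give
$${\rm KL}\big({\rm law}(Z\mid E)\,\|\,\gamma\big)\le\ln2,\qquad\sum_\mu\pi'(\mu)\,{\rm KL}\big({\rm law}(Y\mid\mu,E)\,\|\,\mathcal N(\sqrt t\mu,\mathbf I)\big)\le\ln2.$$
By (B3) and the triangle inequality,
$$W_2(Q_t^{\pi'},\gamma)\le2w+2\sqrt{2\ln2}\le2w+3.$$

The kernel $y\mapsto\mathcal N\big(\sqrt{s/t}\,y,(1-s/t)\mathbf I\big)$ maps $Q_t^{\pi'}$ to $Q_s^{\pi'}$ and preserves $\gamma$. The divergence between its values at $y$ and $z$ is $\frac s{2(t-s)}\|y-z\|^2$. Apply joint convexity of the divergence to an optimal $W_2$ coupling. This yields
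$$I_s(\Theta)\le I_s(\pi')\le\frac s{2(t-s)}(2w+3)^2.$$
Solving for $w$ proves the lemma. ∎

### C.3 Proof of Lemma 3.4

**Step I: clipping in one variable.** Let $g:\mathbb R^d\to\mathbb R$ be 1-Lipschitz. The function
$$c\mapsto\mathbb E_\gamma(g-c-M)_+-\mathbb E_\gamma(c-M-g)_+$$
is continuous and nonincreasing, with limits $+\infty$ and $-\infty$. Let $c(g)$ be its smallest zero. Define $Rg$ by clipping $g$ to the interval $[c(g)-M,c(g)+M]$. Then $Rg$ is 1-Lipschitz, its oscillation is at most $2M$, and $\mathbb E_\gamma Rg=\mathbb E_\gamma g$.

If $g\le g'$, then $c(g)\le c(g')$ and hence $Rg\le Rg'$. Also $R(g+a)=Rg+a$ for every constant $a$. These two properties imply
$$\|Rg-Rg'\|_\infty\le\|g-g'\|_\infty.\tag{6}$$

**Step II: the removed part is small.** The function $\Delta=g-Rg$ is 1-Lipschitz and has mean zero under $\gamma$. If $c(g)\ge\mathbb Eg$, then $\Delta_+\le(g-\mathbb Eg-M)_+$. Otherwise $\Delta_-\le(\mathbb Eg-g-M)_+$. Since $\mathbb E\Delta_+=\mathbb E\Delta_-$, (B1) gives $\mathbb E|\Delta|\le2e^{-M^2/2}$ in both cases.

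Now use Cauchy–Schwarz, the bound $x^3\le2e^x$, (B1), and $2\lambda+1\le M/2$:
$$\mathbb E\Delta^2e^{\lambda|\Delta|}\le(\mathbb E|\Delta|)^{1/2}\big(2\,\mathbb Ee^{(2\lambda+1)|\Delta|}\big)^{1/2}\le2\sqrt2\,e^{-3M^2/16}\le\frac2M.$$
Because $e^x\le1+x+\frac12x^2e^{|x|}$, we obtain
$$\ln\mathbb E_\gamma e^{\lambda\Delta}\le\lambda^2/M.\tag{7}$$

**Step III: clipping every sample.** Let $H_0(y)=\sqrt N\,f\big(N^{-1/2}\sum_iy_i\big)$. Obtain $H_i$ by applying $R$ to $H_{i-1}$ as a function of $y_i$, for each fixed value of the other samples.

We claim that $H_i$ is 1-Lipschitz in each sample and has oscillation at most $2M$ in each of $y_1,\dots,y_i$. This is clear for $H_0$, and we argue by induction. For the sample $y_i$, the claim follows from Step I. For $j\ne i$, fix two values of $y_j$ and regard the two resulting versions of $H_{i-1}$ as functions of $y_i$. By (6), applying $R$ does not increase their uniform distance. So the Lipschitz and oscillation bounds in $y_j$ are preserved.

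Let $\xi$ be an array of independent standard Gaussians, and set
$$F(x)=\mathbb E\,H_N\big(\sqrt{t/N}\,x+\sqrt{1-t/N}\,\xi\big).$$
Then $F$ has property 1. It is 1-Lipschitz in each sample, so it is $\sqrt N$-Lipschitz.

**Step IV: the lost gap.** Let $\mu\sim\pi$ and, given $\mu$, let $Y_1,\dots,Y_N$ be i.i.d. $\mathcal N(\sqrt{t/N}\mu,\mathbf I)$. Clipping preserves means under $\gamma^{\otimes N}$. Therefore the left side of (4) equals
$$\mathbb E[H_0(Y)-H_N(Y)]=\sum_{i=1}^N\mathbb E\Delta_i(Y),\qquad\Delta_i=H_{i-1}-H_i.$$
Let $q_i$ be the conditional law of $Y_i$ given all the other samples. For every value of those samples, $\Delta_i$ satisfies (7) as a function of $y_i$. By (B2),
$$\mathbb E\Delta_i(Y)\le\frac{\mathbb E\,{\rm KL}(q_i\|\gamma)}\lambda+\frac\lambda M.$$
The chain rule, sufficiency and (B4) give
$$\mathbb E\,{\rm KL}(q_i\|\gamma)=I_t(\pi)-I_{t-t/N}(\pi)\le\frac tN\cdot\frac{I_s(\pi)}{s-t}.$$
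Summing over $i$ proves (4). ∎

### C.4 Proof of Theorem 3.5

We analyse the test of A.1.

**Step I: large $\epsilon$ needs only the last test.** Suppose $\epsilon>1/4$, and put $\ell=\ln\frac1{1-4\epsilon^2}\ge\ln\frac43$. Then
$$\ln\binom Nn\le n\ln\frac e{1-2\epsilon}\le n\big(\ell+\ln(2e)\big)\le7\Gamma,$$
so $J=0$. Consequently, whenever $j<J$ we have $\epsilon\le1/4$, and
$$m\le\sqrt{N\Gamma},\qquad w_j\le4\sqrt N.\tag{8}$$
The second bound uses $\ln\binom Nn\le N$.

**Step II: the functions $f_j$ exist.** Lemma 3.3 with $s=n/4$ and $t=t_0=n/2$ gives a gap of at least $2w_0-3/2\ge w_0$.

Suppose that $f_j$ exists, $j<J$ and $\Theta_{j+1}\ne\emptyset$. Let $s=(t_j+t_{j+1})/2$, so that $s-t_j=t_{j+1}-s=2^{-j-3}n$. Take $\lambda=M_jw_j/(32\sqrt N)$, which is at most $M_j/8$ by (8). For every prior $\pi$ on $\Theta_{j+1}$, inequality (4) gives
$$\frac{w_j\sqrt N}2\le\frac{2^{j+3}I_s(\pi)}\lambda+\frac{w_j\sqrt N}{32}.$$
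Hence $I_s(\Theta_{j+1})\ge2^{-j-10}M_jw_j^2=2^{j+10}w_j^2$. Apply Lemma 3.3 with $t=t_{j+1}$. It provides $f_{j+1}$ with gap at least
$$\sqrt{2^{-j-4}\,2^{j+10}}\;w_j-\tfrac32=8w_j-\tfrac32\ge w_{j+1}.$$

**Step III: the error probabilities.** Let $j<J$. By (8), the adversary changes $F_j$ by at most $2M_jm\le w_j\sqrt N/8$. If $\mu=0$ or $\mu\in\Theta_j\setminus\Theta_{j+1}$, an error of test $j$ therefore requires a one-sided deviation of $w_j\sqrt N/8$ in $F_j$ on the clean data. By (B1), this has probability at most $e^{-w_j^2/128}$.

For test $J$, the function $\bar f$ is 1-Lipschitz and $G_n(\bar f,\mu)\ge w_J$ on $\Theta_J$. On the clean data, no $n$-set is large if $\mu=0$, and every $n$-set is large if $\mu\in\Theta_J$. By (B1) and a union bound, each statement fails with probability at most $\binom Nne^{-w_J^2/8}\le e^{-w_J^2/16}$. In the first case, any $N-m$ uncorrupted indices witness acceptance. In the second case, every set of $N-m$ indices contains $n$ uncorrupted ones, so the test rejects.

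The sets $\Theta_j\setminus\Theta_{j+1}$ and $\Theta_J$ cover $\Theta$. Both errors of the combined test are thus at most $\sum_{j\ge0}e^{-w_j^2/128}\le e^{-\Gamma}\le\alpha$. ∎

### C.5 Proof of Theorem 3.6

Write $\tilde Y_i=\nu+Z_i$ for the clean projected samples, and let $\mathcal B$ be the set of corrupted indices. Choose coordinates so that $\nu=\|\nu\|e_1$. Let $g$ be the first column of the noise matrix and $Z'$ the remaining columns.

Call an event *likely* if it has probability at least $1-\alpha/100$. We use fewer than fifty such events. It suffices to find a number $b_0$, independent of $\nu$ and of the adversary, such that each of the following holds with probability at least $1-\alpha/2$:

* **(N)** If $\nu=0$, the computation does not fail and $|T-b_0|\le C_\star\Xi/2$.
* **(A)** Under (5), the computation fails or $T\ge b_0+2C_\star\Xi$.

Indeed, (N) also applies to $Z^\circ$. The constants $c$ and $C$ of the theorem are chosen last.

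#### The case $k\ge N$

**Step I: two properties of $\Phi$.** Let $\|A\|\le1/4$. The gradient $\nabla\varphi_A(u)=A(\cos(Au)-u)$ is $\frac5{16}$-Lipschitz and vanishes at $w(A)$. By contraction, $\|u-w(A)\|\le\frac43\|u-\cos(Au)\|$. Therefore
$$|\varphi_A(u)-\Phi(A)|\le\tfrac12\|u-\cos(Au)\|^2\qquad\text{for all }u.\tag{9}$$

Let $A_{-i}$ omit row and column $i$, and extend $w(A_{-i})$ to $u$ by setting $u_i=0$. Then $\varphi_A(u)=\Phi(A_{-i})+\sin((Au)_i)$ and $\|u-\cos(Au)\|\le1$. By (9),
$$|\Phi(A)-\Phi(A_{-i})|\le3/2.\tag{10}$$

Next let $A=A'+\Delta$ with $\Delta=yy^\top/\lambda$, where all three matrices have norm at most $1/4$. Put $w'=w(A')$. Taylor's formula for the sine gives
$$\big|\varphi_A(w')-\Phi(A')-\tfrac12w'^\top\Delta w'\big|\le\tfrac12\|\Delta w'\|^2.$$
Also $\|w'-\cos(Aw')\|\le\|\Delta w'\|$ and $\|\Delta w'\|^2\le\frac14w'^\top\Delta w'$. With (9), this yields
$$\frac{\langle y,w'\rangle^2}{4\lambda}\le\Phi(A)-\Phi(A')\le\frac{3\langle y,w'\rangle^2}{4\lambda}.\tag{11}$$

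**Step II: the filter.** Put $A'=(Z'Z'^\top-k\mathbf I)/\lambda$ and $y=g+\|\nu\|\mathbf 1$. The clean matrix is $\tilde A=A'+yy^\top/\lambda$. For large $c_1$, (B5) makes it likely that $\|A'\|\le1/200$ and $\|g\|^2\le\lambda/200$. We work on this event and write $G=S\setminus\mathcal B$.

If $\nu=0$, then $\|\tilde A\|\le1/100$. Suppose $A_Su=\theta u$ with $|\theta|=\|A_S\|>1/50$. The rows in $G$ give
$$|\theta|\,\|u_G\|\le\tfrac12|\theta|\,\|u_G\|+|\theta|\,\|u_{S\cap\mathcal B}\|,$$
so $\|u_{S\cap\mathcal B}\|^2\ge1/5$. Each deletion thus removes a corrupted index with conditional probability at least $1/5$. There are at most $m$ such indices. For large $c_2$, a binomial tail bound makes it likely that the filter does not fail.

Now let $\nu$ be arbitrary and suppose the filter does not fail. For small $c$ we have $|G|\ge N/2$. Moreover $\|y_G\|^2/\lambda=\|A_G-A'_G\|\le1/40$. Hence
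$$\|y\|\le\sqrt N\|\nu\|+\|g\|\le\sqrt2\,(\|y_G\|+\|g\|)+\|g\|\le0.4\sqrt\lambda.$$
So $\|\tilde A\|\le1/4$, and (11) applies to $\tilde A$. Apply (10) repeatedly, passing through the common submatrix $A_G=\tilde A_G$. This gives $|T-\Phi(\tilde A)|\lesssim m+L\le\Xi$.

**Step III: the signal.** Consider the compact set of matrices $Z'$ for which $\|A'\|\le1/4$. By (10), $\Phi(A')$ is 3-Lipschitz for $d_H$ on this set. Extend it to all matrices by infimal convolution with $3d_H$, and let $b_0$ be the mean of the extension. By (B6), it is likely that $|\Phi(A')-b_0|\lesssim\sqrt{NL}$.

The vector $w'=w(A')$ is independent of $g$. It satisfies $\|w'\|^2\le N$ and $\langle\mathbf 1,w'\rangle\ge N-\frac12\|A'w'\|^2\ge N/2$. It is likely that $|\langle g,w'\rangle|\lesssim\sqrt{NL}$.

If $\nu=0$, then (11) gives $0\le\Phi(\tilde A)-\Phi(A')\lesssim NL/\lambda\lesssim\Xi$. This proves (N). Under (5) we have $\langle y,w'\rangle\ge N\|\nu\|/4$, so
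$$\Phi(\tilde A)-\Phi(A')\ge\frac{N^2\|\nu\|^2}{64\lambda}\gtrsim C\sqrt{N\Gamma}\gtrsim C\,\Xi.$$
This proves (A) for large $C$.

#### The case $k<N$

**Step I: regularity of the noise.** Note that $\Lambda\le3N$. Let $a$ range over vectors in $[0,1]^N$ with $\sum a_i\le2m$. We claim it is likely that each of the following is $\lesssim\Lambda$:
$$\Big\|\sum Z_i\Big\|,\quad\Big\|\sum Z_iZ_i^\top-N\mathbf I\Big\|,\quad\sup_a\Big\|\sum a_iZ_iZ_i^\top\Big\|,\quad\sup_{\|v\|\le1}\Big\|\sum\sin\langle v,Z_i\rangle\,Z_iZ_i^\top\Big\|.\tag{12}$$
The first two bounds follow from (B1) and (B5). The third supremum is attained at the indicator of a $2m$-set, so (B5) and a union bound apply.

For the fourth, fix a unit vector $u$ and let
$$\Psi_u=\sup_{\|v\|\le1}\sum_i\langle u,Z_i\rangle^2\sin\langle v,Z_i\rangle.$$
Replacing $Z_i$ by $\eta_iZ_i$ and using (B7) gives
$$\mathbb E\Psi_u\le\mathbb E\Big\|\sum\eta_i\langle u,Z_i\rangle^2Z_i\Big\|\le\sqrt{15Nk}.$$
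Dropping summand $i$ changes $\Psi_u$ by at most $\langle u,Z_i\rangle^2$. Its Doob martingale differences are therefore bounded by $1+\langle u,Z_i\rangle^2$. Apply (B6) with $x\asymp k+L$, and take a union bound over a $\frac14$-net of at most $9^k$ unit vectors. The sum is odd in $v$, so this bounds the operator norm and proves the claim.

We work on this event. Cauchy–Schwarz also gives $\sup_a\|\sum a_iZ_i\|\lesssim\sqrt{m\Lambda}\le\Lambda$.

**Step II: the weights.** If $\nu=0$, the indicator of $[N]\setminus\mathcal B$ has $\chi\lesssim\Lambda$. So there is no failure when $c_3$ is large.

Now let $\nu$ be arbitrary and suppose there is no failure. Put $a_i=1-\omega_i\mathbf 1\{i\notin\mathcal B\}$, so that $\sum a_i\le2m\le N/2$. For a unit vector $u$ and $z=\langle u,\nu\rangle$,
$$\sum_i(1-a_i)\langle u,\tilde Y_i\rangle^2\ge N-O(\Lambda)(1+|z|)+\tfrac N2z^2\ge N-O(\Lambda).$$
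Together with $\chi(\omega)\le c_3\Lambda$, this gives $\|\sum_{i\in\mathcal B}\omega_iY_iY_i^\top\|\lesssim\Lambda$. By Cauchy–Schwarz, $\|\sum_{i\in\mathcal B}\omega_iY_i\|\lesssim\Lambda$. The bound on $\|\sum_i\omega_iY_i\|$ now forces
$$\|\nu\|\lesssim\Lambda/N\lesssim1.\tag{13}$$
For larger $\nu$ the computation fails and (A) holds, so we assume (13).

Replace $Z_i$ by $\tilde Y_i$ in the last two sums of (12). The quadratic form of each summand at $u$ changes by $O\big(\|\nu\|(1+\langle u,Z_i\rangle^2)\big)$. By (13), both bounds persist. We have
$$\sum_i\omega_i\sin\langle v,Y_i\rangle=\sum_i\sin\langle v,\tilde Y_i\rangle-\sum_ia_i\sin\langle v,\tilde Y_i\rangle+\sum_{i\in\mathcal B}\omega_i\sin\langle v,Y_i\rangle.\tag{14}$$
It follows that the Hessian of (14) has norm $O(\Lambda)$ on the unit ball.

No constant so far depends on $c_4$, and $r\le32(c_4^{-1}+c_4^{-1/2})$. Choose $c_4$ so that this Hessian has norm at most $\lambda/2$, $r\le1/4$ and $r\|\nu\|\le1$. The objective is then strongly concave with condition number at most $3$, so gradient ascent reaches accuracy $\Xi$. By (14), $|T-F|\le3m+\Xi$, where
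$$F=\max_{\|v\|\le r}\Big\{\sum_i\sin\langle v,\tilde Y_i\rangle-\tfrac\lambda2\|v\|^2\Big\}.$$
As a function of the noise, $F$ is $r\sqrt N$-Lipschitz. It is therefore likely that $|F-\mathbb EF|\lesssim r\sqrt{NL}\le\Xi$.

It remains to locate $\mathbb EF$. Let $F^{(j)}\le F$ be the same maximum restricted to $v_j=0$. Since $F^{(1)}$ depends only on $Z'$, we may set $b_0=\mathbb EF^{(1)}$.

**Step III: the null mean.** Let $\nu=0$ and
$$V_j=\sup_{\|v\|\le r}\Big|\sum_iZ_{ij}\cos\langle v,Z_i\rangle\Big|.$$
Insert random signs, write $\cos=1+(\cos-1)$, and use (B7). This gives
$$(\mathbb EV_j^2)^{1/2}\le\sqrt N+2r\sqrt{N(k+2)}\le2\sqrt{Nk}.$$
Setting coordinate $j$ of a maximizer $v$ to zero shows that $F-F^{(j)}\le|v_j|V_j$. Sum over $j$ and use symmetry:
$$k(\mathbb EF-b_0)\le r\,\mathbb E\Big(\sum_jV_j^2\Big)^{1/2}\le2rk\sqrt N.$$
Thus $0\le\mathbb EF-b_0\le2\Xi$, which proves (N).

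**Step IV: the alternative mean.** Let $v'$ attain $F^{(1)}$, and put $h_i=\langle v',Z_i\rangle$. Comparison with $v=0$ gives $\frac\lambda2\|v'\|^2\le\sum\sin h_i$. By (B7), the right side has mean at most $r\sqrt{Nk}$. By Markov's inequality and (B5), with probability at least $1/2$ over $Z'$,
$$\sum_i\sin h_i\le4r\sqrt{Nk}\le\lambda r^2/8\qquad\text{and}\qquad\|Z'\|\le4\sqrt N.$$
On this event $\|v'\|\le r/2$ and $\sum\cos h_i\ge N/2$.

Let $t=\sqrt{\Xi/\lambda}$. The definition of $r$ gives $\lambda\Xi\le(\lambda r)^2(32^{-2}+32^{-1})$, so $t\le r/2$. Hence $v'+te_1$ is feasible, and $t\|\nu\|\le1$. Averaging over $g$, on the event above,
$$\mathbb E_gF-F^{(1)}\ge\sum_i\big[e^{-t^2/2}\sin(h_i+t\|\nu\|)-\sin h_i\big]-\frac{\lambda t^2}2\ge\frac{tN\|\nu\|}4-O(\lambda t^2).$$
The last step uses the addition formula, $0\le\sum\sin h_i\le\lambda$, and (13). Since $F\ge F^{(1)}$ always,
$$\mathbb EF-b_0\ge\Xi\Big(\frac{N\|\nu\|}{8\sqrt{\lambda\Xi}}-O(1)\Big).$$
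Finally,
$$\lambda\Xi\lesssim\lambda m+N\sqrt{kL}+NL\lesssim N(\sqrt{k\Gamma}+\Gamma)+N^2\epsilon^2\ln(1/\epsilon).$$
So (5) with large $C$ proves (A). ∎

### C.6 Proof of Theorem 3.7

(a) If $I_{n/C_0}(\Theta)\ge\Gamma$, then (B4) gives $I_{n/4}(\Theta)\ge2^{51}\Gamma$, and Theorem 3.5 applies.

If $I_{C_0n}(\Theta)\le\Gamma$, choose $\pi$ with $I_{C_0n}(\pi)\le2\Gamma$. By (B4), $I_t(\pi)\le2\Gamma t/(C_0n)$ for $t\le C_0n$. Write $\Gamma=L+n\ell$. Since $1-4\epsilon^2\ge n/N$, we have $\ell\le\ln(N/n)$ and $\ell\le4\epsilon^2N/n$. There are three cases.

* If $L\ge n\ell$, then $I_n(\pi)\le4L/C_0<L/3$.
* If $L<n\ell$ and $N/n\le e^{24}$, then $I_N(\pi)\le4\ell N/C_0\le2\epsilon^2N$.
* If $L<n\ell$ and $N/n>e^{24}$, then $I_{4n}(\pi)\le16\ell n/C_0\le\frac n6\ln(N/n)$.

Theorem 3.2 applies in each case.

(b) Let $a=\sqrt{C_0}$. Since $K$ is star-shaped, $a^{-1}\Theta_{a\rho}\subset\Theta_\rho$. Hence $I_{t/C_0}(\Theta_{a\rho})\ge I_t(\Theta_\rho)$ for every $t$.

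If $\rho>r^\star$, take $t=n$ to see from (a) that $\Theta_{a\rho}$ is detectable. If $a\rho<r^\star$, take $t=C_0n$ to see that $\Theta_\rho$ is not. Thus $r^\star/a\le\rho_{\rm critical}\le ar^\star$. The problems $(N,\epsilon,\alpha)$ and $(n,0,e^{-\Gamma})$ have the same $n$ and $\Gamma$, and so the same $r^\star$. ∎

### C.7 Proofs of Theorem 3.8, Theorem 4.1(a) and Corollary 3.9

We treat $1\le p\le2$ together. Write $D_k$ for $D_k(K)$ if $p=2$, and for $\tilde D_{p,k}(K)$ otherwise. Put
$$e_0=0,\qquad e_k=k^{\frac1p-\frac12}\sqrt{\frac{\sqrt{k\Gamma}+\Gamma}n}\quad(k\ge1),\qquad\bar\rho=\min_{0\le k\le d}(D_k+e_k).$$
By Theorem 3.7, it suffices to show $\bar\rho/3\le r^\star\le4\bar\rho$.

**Upper bound.** Let $\rho>D_k+4e_k$. If $k=0$, then $\Theta_\rho$ is empty. Otherwise, the triangle and Hölder inequalities give a rank-$k$ projection $P$ with $n\|P\mu\|^2\ge16(\sqrt{k\Gamma}+\Gamma)$ on $\Theta_\rho$.

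Apply (B2) to $\lambda(\|Py\|^2-k)$ with $\lambda=\min\{1/4,\sqrt{\Gamma/k}\}$. Since $\ln\mathbb Ee^{\lambda(\chi_k^2-k)}\le2k\lambda^2$,
$$I_n(\Theta_\rho)\ge16\lambda(\sqrt{k\Gamma}+\Gamma)-2k\lambda^2\ge2\Gamma.$$

**Lower bound.** Let $0<\rho<\bar\rho/3$. Then $\rho<D_0$, so some $k\in[1,d]$ has $D_k\le\rho<D_{k-1}$. For this $k$ we have $e_k>2\rho$.

As shown in [17], there is $\theta\in K$ with $\|\theta\|_p=\rho$ and $\|\theta\|_\infty\le\rho k^{-1/p}$. We recall the argument. For each set $S$ of $k-1$ coordinates, convexity and orthosymmetry give $z^S\in K^p$ that vanishes on $S$ and has sum $\rho^p$. If $u$ is a probability vector and $S$ indexes its $k-1$ largest entries, then $\langle u,z^S\rangle\le\rho^p/k$. By the minimax theorem, some convex combination of the $z^S$ has all entries at most $\rho^p/k$. This combination lies in $K^p$ and defines $\theta$.

Set $x=n\rho^2k^{1-2/p}$, so that $x<(\sqrt{k\Gamma}+\Gamma)/4$. The point mass at $\theta$ has $I_n=n\|\theta\|_2^2/2\le x/2$. By (B2), the uniform prior on the sign changes of $\theta$ has
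$$I_n\le\sum_j\ln\cosh(n\theta_j^2)\le\frac{n^2\|\theta\|_4^4}2\le\frac{x^2}{2k}.$$
One of these two bounds is less than $\Gamma$, so $r^\star\ge\rho$. ∎

*Proof of Corollary 3.9.* Here $e_k^2\asymp\sqrt k/N+\epsilon\sqrt{k/N}+\epsilon^2$ for $k\ge1$. For the upper bound, take $k=k_1^\star$ if $\epsilon\le N^{-1/2}$, and $k=\max\{k_2^\star,1\}$ otherwise. By maximality of $k_i^\star$, both $D_k^2$ and $e_k^2$ are then at most a constant times (1).

For the lower bound, let $k\ge1$ and $i\in\{1,2\}$. If $k\ge k_i^\star$, then $e_k^2$ dominates term $i$ of (1). If $k<k_i^\star$, then $D_k^2$ does. In all cases $e_k^2\gtrsim\epsilon^2$. ∎

### C.8 Proof of Theorem 4.1(b) and (c)

Again we compute $r^\star$. Write $\theta=\sqrt n\mu$ and let $\zeta\sim\mathcal N(0,1)$.

**Lower bounds.** A point mass on a coordinate axis shows that $n(r^\star)^2\ge2\Gamma$ in both parts.

Next fix $1\le s\le d$, and put $u=\sqrt{d\Gamma}/s$ and $a^2=\ln(1+u)$. Take $s$ disjoint blocks of $b=\lfloor d/s\rfloor$ coordinates. Independently in each block, set one uniformly chosen coordinate of $\theta$ to $\pm a$, with a random sign. By (B2), this prior has
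$$I_n\le s\ln\Big(1+\frac{\cosh(a^2)-1}b\Big)\le\frac{2s^2}d\cdot\frac{u^2}{2(1+u)}<\Gamma.$$
Since $\|\theta\|_2^2=s\ln(1+u)$, the lower bound in (c) follows.

For (b) with $\Gamma\le d$, take $s=\lfloor\sqrt{d\Gamma}\rfloor$. Then $\|\theta\|_p\gtrsim(d\Gamma)^{1/(2p)}$. If $\Gamma>d$, the term $\sqrt\Gamma$ already dominates.

**Upper bounds.** For $\phi\ge0$ we have $\ln\mathbb Ee^{\phi-\mathbb E\phi}\le\frac12\mathbb E\phi^2e^\phi$. So (B2) gives
$$I_n(\Theta)\ge\inf_{\mu\in\Theta}\sum_j\big[\mathbb E\phi(\theta_j+\zeta)-\mathbb E\phi(\zeta)\big]-\frac d2\,\mathbb E\big[\phi(\zeta)^2e^{\phi(\zeta)}\big].\tag{15}$$

*Part (c).* If $u\le e$, the bound for $K=\mathbb R^d$ suffices. Otherwise take $\phi(y)=\lambda(y^2-\tau)_+$, with $\tau=16\ln u$ and $\lambda=\min\{1/8,\Gamma/s\}$. Each nonzero coordinate contributes at least $\lambda(\theta_j^2-\tau)$ to (15). The subtracted term is at most
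$$\tfrac d2\lambda^2e^{-\tau/8}\,\mathbb E\zeta^4e^{\zeta^2/8}\le4\lambda^2s^2/\Gamma\le4\Gamma.$$
Thus $I_n(\Theta_\rho)\ge\Gamma$ once $n\rho^2\ge s\tau+5s+40\Gamma$.

*Part (b).* Take $\lambda=\Gamma/(\sqrt{d\Gamma}+\Gamma^{p/2})\le1$, and set
$$\psi(y)=\min\{\lambda|y|^p,y^2/8\},\qquad\phi(y)=\lambda y^2/8+\psi(y).$$
The subtracted term in (15) is at most $C_pd\lambda^2\le C_p\Gamma$.

In coordinate $j$, the quadratic part of $\phi$ contributes $\lambda\theta_j^2/8$. The function $\psi$ is even and increasing in $|y|$, so its contribution is nonnegative. That contribution is also at least $\frac12\psi(\theta_j)-\mathbb E\psi(\zeta)$, which is at least $\frac14\psi(\theta_j)$ once $|\theta_j|$ exceeds a constant depending on $p$. Every coordinate therefore contributes at least $c_p\min\{\lambda|\theta_j|^p,\theta_j^2\}$.

Suppose $\|\theta\|_p^p\ge2\kappa(\sqrt{d\Gamma}+\Gamma^{p/2})$ with $\kappa\ge1$. Split the coordinates according to which term attains the minimum. One of the two groups carries at least half of $\|\theta\|_p^p$. Using $\|\cdot\|_2\ge\|\cdot\|_p$ for the second group, the sum in (15) is at least $c_p\kappa^{2/p}\Gamma$. Taking $\kappa$ large in terms of $p$ gives $I_n(\Theta_\rho)\ge\Gamma$. ∎
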